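\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\eps{\varepsilon}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\AAA{\mathcal{A}}
\newcommand\dd{\,\mathrm{d}}

\title{The bistability threshold of a regularized MEMS model\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the regularized model of Lindsay, Lega, and Glasner for Micro-Electro Mechanical Systems (MEMS), a membrane is attracted to a ground plate by a force proportional to $\lambda$ and repelled by a layer of thickness $\eps$. Iuorio, Popovi\'c, and Szmolyan showed that its steady states form an $S$-shaped curve when the domain is an interval, the repulsion exponent is $m=4$, and $\eps$ is small.

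We treat a ball of any dimension $n$, every $m\ge3$, and all $\eps\in(0,1)$ and $\lambda>0$. There is a single threshold $\eps_c$, at which a nondegenerate cusp occurs. For $\eps\ge\eps_c$, the steady state is unique. For $\eps<\eps_c$, there are exactly two stable branches, joined by an unstable one. The curve is $S$-shaped for all $\eps<\eps_c$ if $n=1$ or $n\ge20$, whereas for $2\le n\le7$ it has at least a constant times $|\ln\eps|$ turning points as $\eps\to0$. We also find the asymptotics of the fold at which the upper branch ends, and we correct two assertions of the earlier one-dimensional theorem. The proofs use no numerical computation.
\end{abstract}

\section{Introduction}\label{sec:intro}

In an electrostatic MEMS device, a voltage pulls an elastic membrane towards a rigid plate. In the classical model \cite{PB02}, steady states disappear at a pull-in voltage, and the equation becomes singular when the membrane reaches the plate. To describe the device after contact, Lindsay, Lega, and Glasner \cite{LLG14} added a short-range repulsion with an integer exponent $m>2$. The steady states of their model solve
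\begin{equation}\label{bvp}
\Delta u=\frac{\lambda}{(1+u)^2}-\frac{\lambda\eps^{m-2}}{(1+u)^m}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here, $u>-1$ is the deflection, $\lambda>0$ measures the squared voltage, and $\eps\in(0,1)$. We take $\Omega$ to be the unit ball in $\mathbb R^n$, we allow real $m$, and we consider classical solutions. A solution is \emph{stable}, \emph{neutral}, or \emph{unstable} if the principal Dirichlet eigenvalue of the linearization is positive, zero, or negative, respectively.

\begin{remark}\label{rem:curve}
The maximum principle gives $-1+\eps<u<0$ in $\Omega$. Positive solutions of an autonomous Dirichlet problem in a ball with $C^1$ nonlinearity are radial \cite{GNN79}, and this applies to $-u$. As recalled in Section~\ref{sec:dyn}, the solutions therefore form a single analytic curve, parametrized by $\|u\|_\infty\in(0,1-\eps)$, along which $\lambda$ runs from $0$ to $\infty$. A \emph{turning point} is a local extremum of $\lambda$ along the curve. The curve is \emph{$S$-shaped} if it has exactly two turning points.
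\end{remark}

For $n=1$ and $m=4$, the computations in \cite{LLG14} indicate a threshold $\eps_c$ which separates bistability from uniqueness; its numerical value is about $0.2758$ \cite{NL23}. Iuorio, Popovi\'c, and Szmolyan \cite{IPS19} used geometric singular perturbation theory to obtain the $S$-shape for small $\eps$ and bounded $\lambda$, together with expansions of the folds. Using the time map, Lao, Pan, and Xing \cite{LPX21} then proved that the curve is $S$-shaped for $\eps$ up to about $0.2546$ and monotone for $\eps$ from about $0.2921$ on. The transition lies in the gap between these values. Both papers concern $n=1$ and $m=4$; a quasilinear variant of that case is studied in \cite{LP}. Higher dimensions are proposed as an open problem in \cite{IPS19}. For the disk, Naudet and Lindsay \cite{NL23} observed numerically that the diagram grows more intricate as $\eps$ decreases.

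Our main result establishes the threshold, and it does so in every dimension.

\begin{theorem}\label{thm}
Let $n\ge1$ and $m\ge3$, or let $n\in\{1,2\}$ and $m>2$. There are numbers $0\le\eps_2<\eps_c<1$, depending on $n$ and $m$, such that \eqref{bvp} has the following properties.
\begin{itemize}
\item[(i)] For $\eps\ge\eps_c$, there is exactly one solution for every $\lambda>0$. All these solutions are stable, except for one neutral solution at $\eps=\eps_c$. There, the derivatives of $\lambda$ with respect to $\|u\|_\infty$ satisfy $\lambda'=\lambda''=0<\lambda'''$.

\item[(ii)] For $\eps<\eps_c$, the curve consists of a stable lower branch over $(0,\lambda^*)$, an unstable middle branch, and a stable upper branch over $(\lambda_*,\infty)$. They are separated by two nondegenerate folds, at $\lambda_*(\eps)<\lambda^*(\eps)$. There is exactly one solution for $\lambda\notin[\lambda_*,\lambda^*]$. For $\lambda\in(\lambda_*,\lambda^*)$, there are exactly two stable solutions and at least one unstable one. Along each stable branch, $|u(x)|$ increases strictly with $\lambda$ for every $x\in\Omega$.

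\item[(iii)] The curve is $S$-shaped if and only if $\eps_2\le\eps<\eps_c$; there are then exactly three solutions for $\lambda\in(\lambda_*,\lambda^*)$. If $n=1$ or $n\ge20$, then $\eps_2=0$. If $2\le n\le7$, then $\eps_2>0$, and the number of turning points is at least
\[
\Big(\frac{\sqrt{84n-9n^2-100}}{2\pi}+o(1)\Big)|\ln\eps|\qquad\text{as }\eps\to0 .
\]

\item[(iv)] The functions $\lambda_*$ and $\lambda^*$ are analytic and strictly increasing on $(0,\eps_c)$, with a common limit at $\eps_c$. Put $\ell=\frac{m-1}{2(m-2)}$. As $\eps\to0$,
\begin{align}
\lambda_*(\eps)&=\ell\eps-\Big(2\ell^2+\sqrt{\tfrac{\ell}{m-2}}\Big)\eps^2\ln\eps+\OO(\eps^2)&&\text{if }n=1,\label{exp1}\\
\lambda_*(\eps)&=\sigma_n^2\,\ell\eps+o(\eps)&&\text{if }n\ge2,\label{expn}
\end{align}
where $\sigma_2=\mathrm e$ and $\sigma_n=(n-1)^{(n-1)/(n-2)}$ for $n\ge3$.
\end{itemize}
\end{theorem}

On the interval, the theorem gives the exact number of solutions for all $m>2$, $\eps\in(0,1)$, and $\lambda>0$. It also corrects the main theorem of \cite{IPS19} in two places. For $m=4$, the logarithmic coefficient in \eqref{exp1} is $\frac98+\frac12\sqrt{3/2}$ rather than $\frac98+\sqrt{3/2}$. Moreover, $\|u\|_2^2$ is not a decreasing function of $\lambda$ along the whole middle branch when $\eps$ is small. See Remarks~\ref{rem:coef} and~\ref{rem:L2}.

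The proof encodes the neutral solutions for all $\eps$ in the graph of one function $B$. The main task is to show that every critical point of $B$ is a nondegenerate minimum, which is a statement about a third variation. We write the equation and its first two variations as a chain of scalar equations, each driven by the preceding one. A monotonicity property of the nonlinearity then passes along the chain as the positivity of three successive Jacobians. The first two variables of the chain are of the classical Milne type \cite{Ch39}, and the count of turning points follows the oscillation mechanism of Joseph and Lundgren \cite{JL73}.

Section~\ref{sec:dyn} introduces $B$ and the underlying dynamical system. Section~\ref{sec:var} treats the variational equations. Theorem~\ref{thm} is proved in Section~\ref{sec:bif}, and Section~\ref{sec:disc} lists what remains open. The hypothesis of the theorem on $(n,m)$ is assumed throughout.

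\section{Dynamical Systems Formulation}\label{sec:dyn}

Put $N=n-1$, $\nu=n-2$, and $b=1/\eps$. The scaling $1+u(x)=\eps y(r)$, $r=|x|\sqrt{\lambda/\eps^3}$, leads to
\begin{equation}\label{ivp}
y''+\frac Nr\,y'=g(y):=y^{-2}-y^{-m},\qquad y(0)=a>1,\quad y'(0)=0 .
\end{equation}
The solution is analytic in $(r^2,a)$. Since $g>0$ on $(1,\infty)$, it satisfies $y'>0$ for $r>0$ and tends to infinity. For $a\in(1,b)$, let $\rho(a,b)$ be the radius at which $y=b$. The solutions of \eqref{bvp} are then given by
\begin{equation}\label{curve}
\lambda=\eps^3\rho(a,b)^2,\qquad\|u\|_\infty=1-\eps a,\qquad 1<a<b .
\end{equation}
Here, $\rho\to0$ as $a\to b$, and $\rho\to\infty$ as $a\to1$ because $y\equiv1$ is a solution.

We write $s=\ln r$, a dot for $\mathrm d/\mathrm ds$, and $\partial$ for the derivative with respect to $a$ at fixed $s$. The function $z=\partial y$ satisfies
\begin{equation}\label{zeq}
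\ddot z+\nu\dot z=r^2g'(y)z,\qquad z\to1\quad\text{as }s\to-\infty,
\end{equation}
and $\rho_a=-z/y'$. Let $s_1(a)\le\infty$ be the first zero of $z$. Define
\[
\AAA=\{a>1:s_1(a)<\infty\},\qquad B(a)=y\big|_{s=s_1(a)},
\]
with $B=\infty$ outside $\AAA$. Zeros of $z$ are simple, so $\AAA$ is open and $B$ is analytic there. The principal eigenfunction is radial. Hence, by Sturm comparison,
\begin{equation}\label{stab}
\text{the solution \eqref{curve} is stable, neutral, or unstable as $b<B(a)$, $b=B(a)$, or $b>B(a)$.}
\end{equation}

The derivative $g'$ changes sign once, from positive to negative, at $a_1=(m/2)^{1/(m-2)}$. Similarly, $g''$ changes sign once, from negative to positive, at $a_2=(m(m+1)/6)^{1/(m-2)}>a_1$. We introduce
\[
P=\dot y,\qquad U=\frac{r^2g(y)}{P},\qquad V=-\frac{g'(y)}{g(y)}P,\qquad\gamma(y)=\frac{gg''}{(g')^2}-1 .
\]
Then $\dot P=(U-\nu)P$, and
\begin{equation}\label{UV}
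\dot U=U(n-U-V),\qquad\dot V=V(U-\nu)-\gamma V^2 .
\end{equation}
Although $\gamma$ has a pole at $a_1$, the product $\gamma V^2=P^2g''/g-V^2$ is smooth.

\begin{lemma}\label{lem:gamma}
We have $(1-\gamma)V^2>0$ for all $s$, and $\gamma'<0$ on $(1,a_1)$. There is $a_3\in(a_2,\infty]$ such that $\gamma'>0$ on $(a_1,a_3)$ and $\gamma>\frac12$ on $[a_3,\infty)$. If $m\ge3$, then $a_3=\infty$.
\end{lemma}

\begin{proof}
With $t=(m-2)/(2-my^{2-m})$, we find
\[
m(1+\gamma)=(1+t)(m+1-2t).
\]
This concave quadratic has its maximum at $t=(m-1)/4$. On $(1,a_1)$, the variable $t$ decreases from $-1$ to $-\infty$, so $\gamma$ decreases from $-1$. On $(a_1,\infty)$, it decreases from $\infty$ to $(m-2)/2$, where $\gamma=\frac12$, and it equals $(m+1)/2$ at $a_2$. The maximum is passed only if $m<3$, and then its value is $\gamma=(m+3)^2/(8m)-1<1$. Thus, $\gamma<1$ for $y\neq a_1$. At $y=a_1$, we have $(1-\gamma)V^2=-P^2g''/g>0$.
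\end{proof}

\begin{lemma}\label{lem:far}
Let $n\ge2$ and fix $a$. As $s\to\infty$, we have $U\to n-\frac43$ and $s=\frac32\ln y+\OO(1)$. If $n\le7$, then $z$ has $(\omega/\pi+o(1))s$ zeros before time $s$, where $\omega=\frac16\sqrt{84n-9n^2-100}>0$.
\end{lemma}

\begin{proof}
Put $v=r^{-2/3}y$, $\lambda_0=\frac23(n-\frac43)$, and $h=1-y^{2-m}$, which increases to $1$. Then
\[
\ddot v+(n-\tfrac23)\dot v+\lambda_0v=hv^{-2}.
\]
The positive function $(\dot v^2+\lambda_0v^2)/(2h)+1/v$ has derivative at most $-\dot v^2$. For $s\ge0$, it follows that $v$, $1/v$, and $\dot v$ are bounded and that $\dot v\in L^2$. The equation bounds the next two derivatives of $v$. Hence, $\dot v\to0$, $\ddot v\to0$, and $v^{-3}\to\lambda_0$. This gives $P/y\to\frac23$, $U\to n-\frac43$, and $UV=-r^2g'(y)\to2\lambda_0$. Finally, $w=r^{\nu/2}z$ satisfies
\begin{equation}\label{hardy}
\ddot w+\big(UV-\tfrac14\nu^2\big)w=0 .
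\end{equation}
The coefficient tends to $\omega^2$, and Sturm comparison gives the number of zeros.
\end{proof}

\section{Geometry of the Variational Flow}\label{sec:var}

In this section, we work on the set $\LL=\{(s,a):s<s_1(a)\}$, where $z>0$.

\subsection{First and second variations}

Define
\[
\zeta=\frac zP,\qquad\mu=U-N-\frac{\dot z}{z},\qquad\eta=-\dot\zeta=(1+\mu)\zeta .
\]
Equations \eqref{zeq} and \eqref{UV} give the Riccati equation
\begin{equation}\label{mu}
\dot\mu=(\mu+1)(\mu+N)-2U\mu=(\mu-1)(\mu-N)+2(n-U)\mu .
\end{equation}
We have $\mu\to1$ as $s\to-\infty$ and $\dot\mu\ge(\mu+n-2U)\mu$, so $\mu>0$ on $\LL$. If $s_1<\infty$, then $\mu\to\infty$ as $s\to s_1$. The function $\theta=1/(1+\mu)=\zeta/\eta$ extends analytically across $s_1$, where $\eta>0$, and
\begin{equation}\label{theta}
\dot\theta=-1-\nu\theta+2U\theta(1-\theta),\qquad\theta(s_1)=0 .
\end{equation}
For $n=1$, the slope $y'$ increases to a finite limit, so $U\to0$ as $s\to\infty$, and \eqref{mu} forces $\mu$ to blow up. Together with Lemma~\ref{lem:far}, this shows that
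\begin{equation}\label{Aall}
\AAA=(1,\infty)\qquad\text{for }n\le7 .
\end{equation}

The derivative with respect to $a$ at fixed $y$ is $\delta=\partial-\zeta\,\mathrm d/\mathrm ds$. It satisfies
\begin{equation}\label{comm}
\frac{\mathrm d}{\mathrm ds}(\delta f)=\delta\dot f+\eta\dot f,\qquad\delta U=(\mu-1)\zeta U,\qquad\delta V=-(\mu+1)\zeta V .
\end{equation}
We describe the second variation by
\[
\Lambda=\frac{\delta\mu}{\zeta\mu},\qquad\xi=2\mu+1-\Lambda,\qquad\text{and put}\qquad\beta(\mu)=2\mu+1-\frac N\mu .
\]
Taking $f=\ln\mu$ in \eqref{comm}, we obtain $\dot\Lambda=\beta\Lambda+(1+\mu)^2(\mu+N)/\mu-4U\mu$. The variable $\xi$ is chosen so that $U$ drops out of its equation:
\begin{equation}\label{xi}
\dot\xi=\frac{(\mu^2-1)(\mu+N)}{\mu}-\beta\Lambda
=F(\mu,\xi):=\beta\xi-3\mu^2+(N-4)\mu+2(N-1).
\end{equation}
Thus, $\gamma$ drives $V$, $V$ drives $U$, $U$ drives $\mu$, and $\mu$ drives $\xi$.

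The functions $U$, $V$, $\mu$, and $\xi$ are analytic in $(r^2,a)$ near $r=0$. Note that $1/\zeta=\OO(r^2)$ and $\xi=2\mu+1+\dot\mu/\mu-\partial\mu/(\zeta\mu)$. With $\mu_2=-2g'(a)/(n(n+2))$, we find
\begin{equation}\label{center}
U=n-\tfrac n2\mu_2r^2+\OO(r^4),\qquad\mu=1+\mu_2r^2+\OO(r^4),\qquad\xi=3+4\mu_2r^2+\OO(r^4).
\end{equation}
For $a\ne a_1$, the function $V$ has exact order $r^2$. For $a=a_1$, it has exact order $r^4$, and so do $U-n$ and $\mu-1$, by \eqref{UV} and \eqref{mu}.

We shall often use variation of constants in the following form. If $\dot Z=\alpha Z+f$, with $\alpha=\alpha_0+\OO(r^2)$ and $Z=o(r^{\alpha_0})$ as $r\to0$, then
\begin{equation}\label{voc}
Z(s)=\int_{-\infty}^s\exp\Big(\int_t^s\alpha\Big)f(t)\dd t .
\end{equation}
In particular, $Z$ has the sign of $f$ for as long as $f$ keeps its initial sign. Unless stated otherwise, we apply this with $Z=\OO(r^2)$ and $\alpha_0\le1$.

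\subsection{Sign properties}

\begin{lemma}\label{lem:s0}
There is $s_0\in[-\infty,s_1)$ such that $\mu<1$ for $s<s_0$, while $\mu>1$, $U<n$, and $y>a_1$ for $s_0<s<s_1$. If $a\ge a_1$, then $s_0=-\infty$. If $a<a_1$, then $s_0$ is finite, and $U<n$ and $y>a_1$ hold at $s_0$ as well.
\end{lemma}

\begin{proof}
We apply \eqref{voc} to
\[
\frac{\mathrm d}{\mathrm ds}(U-n)=-U(U-n)-UV,\qquad
\frac{\mathrm d}{\mathrm ds}(\mu-1)=(\mu+n+1-2U)(\mu-1)+2(n-U).
\]
If $a\ge a_1$, then $V>0$, so $U<n$ and $\mu>1$. If $a<a_1$, then $U>n$ while $y\le a_1$, and afterwards $U$ can cross $n$ only downwards. We have $\mu<1$ up to and including that crossing, and afterwards $\mu$ can cross $1$ only upwards. It remains to see that $\mu$ reaches $1$. This is clear if $s_1<\infty$. Otherwise, $n\ge8$ and $n-U\to\frac43$. For large $s$, the last expression in \eqref{mu} then has a positive lower bound on $0<\mu\le1$.
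\end{proof}

The first of our three Jacobians is
\[
S=\dot U\,\partial V-\dot V\,\partial U=\dot U\,\delta V-\dot V\,\delta U .
\]

\begin{lemma}\label{lem:S}
We have $\partial\mu>0$ for $s\le s_0$, and $S>0$ at every point of $\LL$ with $y\le a_3$.
\end{lemma}

\begin{proof}
Put $I=U+\mu V-\mu-N$ and $Y=U+V-\mu-N$. By \eqref{UV}, \eqref{mu}, and \eqref{comm},
\begin{align}
\dot I&=(\mu+1-U-V)I+\mu(1-\gamma)V^2,\notag\\
\dot Y&=(\mu+1-U+V)Y-P^2g''/g,\qquad\qquad\partial U=-\zeta UY.\label{Y}
\end{align}
Lemma~\ref{lem:gamma} and \eqref{voc} give $I>0$ on $\LL$, and $Y>0$ while $y\le a_1$. If $y\ge a_1$ and $s\le s_0$, then $Y=I+(1-\mu)V>0$. Hence, $\partial U<0$ for $s\le s_0$. The first claim follows from \eqref{voc} and
\[
\frac{\mathrm d}{\mathrm ds}\partial\mu=(2\mu+n-2U)\partial\mu-2\mu\,\partial U .
\]

Next, \eqref{UV} and \eqref{comm} yield
\begin{equation}\label{S}
\begin{split}
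S&=\zeta UV\big[(\mu+1)(U+V-n)-(\mu-1)(U-\nu-\gamma V)\big]\\
&=\zeta U\big[2VI+(1-\mu)(1-\gamma)V^2\big].
\end{split}
\end{equation}
Thus, $S>0$ where $y\ge a_1$ and $s\le s_0$. For $y\ne a_1$, the function $\Sigma=S/(\zeta UV^2)=2I/V+(1-\mu)(1-\gamma)$ satisfies
\[
\dot\Sigma=(\mu+N-2U)\Sigma+(\mu-1)\dot\gamma .
\]
The forcing is positive for $y<a_1$, and also for $s>s_0$ as long as $y<a_3$. Here, $\alpha_0=-n$, and $\Sigma$ is bounded as $r\to0$; for $a=a_1$, use $I=\OO(r^4)$ and $\gamma=\OO(r^{-4})$. Integration from $-\infty$, and from $s_0$ when it is finite, completes the proof.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $m\ge3$. There are $-\infty\le s_-<s_+\le s_1$ such that $\dot\mu>0$ on $(s_-,s_+)$ and $\dot\mu<0$ on $(-\infty,s_-)\cup(s_+,s_1)$. Moreover:
\begin{enumerate}
\item If $a\ge a_1$, then $s_-=-\infty$. Otherwise, $-\infty<s_-<s_0<s_+$ and $\dot U(s_-)<0$.
\item On $(s_-,s_1)$, the derivative $\dot U$ is initially negative and has at most one zero. That zero is simple and larger than $s_0$.
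\item If $s_+<s_1$, then $\ddot\mu(s_+)<0$ and $s_1=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a zero of $\dot U$, we have $\ddot U=-U\dot V$, and so $0<S=\zeta(\mu-1)\ddot U$. The critical points of $U$ are therefore nondegenerate maxima before $s_0$ and nondegenerate minima after $s_0$, and $s_0$ is not one of them. By Lemma~\ref{lem:s0} and its proof, the successive signs of $\dot U$ are $+,-$ if $a<a_1$ and $-$ if $a\ge a_1$, possibly followed by $+$ after $s_0$. Now
\[
\ddot\mu=(2\mu+n-2U)\dot\mu-2\mu\dot U .
\]
By \eqref{voc}, a positive multiple of $\dot\mu$ starts from $0$ and has a derivative with the sign of $-\dot U$. Also, $\dot\mu(s_0)=2(n-U)>0$ if $s_0$ is finite. All claims follow.
\end{proof}

If $n\le2$ and $a>a_1$, then \eqref{mu} and Lemma~\ref{lem:s0} give $\dot\mu>0$ for all $s<s_1$, for any $m>2$. We then put $s_-=-\infty$ and $s_+=s_1$.

\section{Analysis of the Bifurcation Diagram -- Proof of Theorem~\ref{thm}}\label{sec:bif}

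We first study the critical points of $B$, then its behavior as $a\to1$, and then its global shape. We regard $\theta$ as a function of $(y,a)$, so that $\theta_a=\delta\theta$ and $\theta_y=\dot\theta/P$. Differentiating $\theta(B(a),a)=0$ and using \eqref{theta}, we obtain at $s=s_1$
\begin{equation}\label{Bder}
B'=P\theta_a,\qquad\text{and}\qquad B''=P\theta_{aa}\quad\text{if }B'=0 .
\end{equation}

\subsection{Critical points}

To prove later that $\AAA$ is connected, we also need to consider certain points inside $\LL$.

\begin{definition}
A point $(s^*,a)$ with $s^*$ finite is \emph{critical} if $\theta_a=0$ there and one of the following holds: either $s^*=s_1$; or $n\ge3$, $s^*<s_1$, and $s_0<s^*\le s_+$.
\end{definition}

\begin{proposition}\label{prop:key}
At a critical point with $\theta_y\ne0$, we have $\theta_{aa}>0$. At a critical point with $\theta_y=0$, the Hessian of $\theta$ is positive definite. In particular, $B'(a)=0$ implies $B''(a)>0$.
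\end{proposition}

We fix a critical point and prepare the proof with three lemmas. By the definitions,
\begin{equation}\label{thetaa}
\theta_a/\eta=-\theta^3\mu\Lambda=\theta^3\mu(\xi-2\mu-1).
\end{equation}
If $s^*<s_1$, then $\Lambda(s^*)=0$ and $\mu(s^*)>1$. If $s^*=s_1$, then \eqref{theta} and \eqref{comm} give $\frac{\mathrm d}{\mathrm ds}\theta_a=-\eta$ at $s_1$. Hence, $\theta_a\sim\eta\theta$ and $\Lambda\sim-\mu$ as $s\to s_1$. In both cases, \eqref{xi} shows that
\begin{equation}\label{end}
\xi>3\quad\text{and}\quad\dot\xi>0\qquad\text{just before }s^*.
\end{equation}

\begin{lemma}\label{lem:low}
If $n\le2$, then $a_1<a<a_2$, and $\partial\mu>\partial U$ for $s<s_1$.
\end{lemma}

\begin{proof}
Here, $s^*=s_1$. Differentiation of \eqref{zeq} gives
\[
\Phi(s):=r^\nu(z\,\partial\dot z-\dot z\,\partial z)=\int_{-\infty}^sr^ng''(y)z^3\dd s .
\]
At $s_1$, we have $\partial z=P\eta\theta_a=0$, so $\Phi(s_1)=0$. The sign pattern of $g''$ forces $a<a_2<B(a)$, and $\Phi<0$ for $s<s_1$. Therefore, $\partial\mu-\partial U=-\Phi/(r^\nu z^2)>0$.

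For $n=1$, we use a comparison of the kind in \cite{KLO96}. The function $z/y'=r\zeta$ decreases, since its logarithmic derivative in $s$ is $-\mu$. Let $c>0$ be its value where $y=a_2$, and let $r_1=\mathrm e^{s_1}$. As $(g'z^2-z'^2)'=g''y'z^2$, we obtain
\[
0=\int_0^{r_1}g''z^3\dd r<c\int_0^{r_1}g''y'z^2\dd r=-c\big(g'(a)+z'(r_1)^2\big).
\]
Hence, $a>a_1$.

For $n=2$, Equation~\eqref{xi} reads $\dot\xi=\beta(\xi-3)-3(\mu-1)^2(\mu+1)/\mu$, with $\beta=2+\OO(r^2)$. If $a\le a_1$, then $r^{-2}(\xi-3)\to4\mu_2\le0$ as $r\to0$. Integration gives $\xi\le3$ for all $s<s_1$, contrary to \eqref{end}.
\end{proof}

\begin{lemma}\label{lem:xi}
There is $s_\xi\in[s_-,s^*)$ such that $\dot\xi>0$ on $(s_\xi,s^*)$, except possibly at one point. If $a\ge a_1$, then $s_\xi=-\infty$. If $a<a_1$, then $s_\xi>s_-$, $\dot\xi(s_\xi)=0$, and $\partial\xi(s_\xi)>0$.
\end{lemma}

\begin{proof}
We use $\ddot\xi=\beta\dot\xi+F_\mu\dot\mu$ and the identity
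\begin{equation}\label{Fmu}
\beta F_\mu=\beta'F-\frac{2(\mu+1)}{\mu^2}\,C(\mu),\qquad C(\mu)=3\mu^3-3N\mu+N(N-1).
\end{equation}
Let $\hat\mu=1$ if $N\le1$. If $N=2$, let $\hat\mu$ be the root of $C$ in $(1,2)$. If $N\ge3$, let $\hat\mu\ge1$ be the positive zero of $\beta$. In the last case, $\min_{\mu>0}C=N(N-1-2\sqrt{N/3})\ge0$, and $C(\mu)>0$ for $\mu\ne\hat\mu$. In all cases, $\beta>0$ and $C>0$ for $\mu>\hat\mu$.

The set of $s<s^*$ with $\mu>\hat\mu$ is empty or an interval ending at $s^*$, and $\dot\mu>0$ on it. By \eqref{Fmu}, any zero of $\dot\xi$ in this set has $\ddot\xi<0$. In view of \eqref{end},
\begin{equation}\label{large}
\dot\xi>0\qquad\text{wherever }s<s^*\text{ and }\mu>\hat\mu .
\end{equation}
With Lemma~\ref{lem:low}, this settles the case $N\le1$.

Let $N\ge2$. We claim that
\begin{equation}\label{small}
F_\mu>0\qquad\text{wherever }s<s^*,\ \mu<\hat\mu,\text{ and }\dot\xi\le0 .
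\end{equation}
For $N\ge3$, this follows from \eqref{Fmu}, because $\beta<0<\beta'$ and $C>0$ there. For $N=2$, we have
\[
F_\mu=\beta'(\mu)\big(\xi-T(\mu)\big),\qquad T(\mu)=\frac{\mu^2(3\mu+1)}{\mu^2+1},
\]
and $T$ is increasing. Put $\hat\xi=T(\hat\mu)$. The function $F(\cdot,\hat\xi)$ has a strict global maximum at $\hat\mu$, and its value there is $0$, by \eqref{Fmu}. Hence, the set $\{\xi\le\hat\xi\}$ is forward invariant. Also, $\hat\xi-3=F(1,\hat\xi)<0$. By \eqref{end}, we must have $\xi>\hat\xi$ for all $s<s^*$, which proves \eqref{small}.

As $s\to-\infty$, we have $F_\mu\to4(N-1)>0$ and $\beta\to3-N\le1$. By \eqref{voc}, $\dot\xi$ initially has the sign of $\dot\mu$. By \eqref{small}, any zero of $\dot\xi$ in $(s_-,s^*)$ with $\mu<\hat\mu$ has $\ddot\xi>0$. If $a\ge a_1$, then $\dot\xi>0$ initially, and there is no such zero. With \eqref{large}, this gives $\dot\xi>0$ except possibly where $\mu=\hat\mu$.

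If $a<a_1$, then $\dot\xi<0$ initially. It stays negative up to and including $s_-$, since \eqref{small} gives $\ddot\xi\le\beta\dot\xi$ there. Let $s_\xi\in(s_-,s^*)$ be its first zero. By \eqref{large}, $\mu(s_\xi)\le\hat\mu$. As before, $\dot\xi>0$ on $(s_\xi,s^*)$, except possibly where $\mu=\hat\mu$.

For $s<s_\xi$, we have $\xi<3$ and $F_\mu>0$. We also have $\partial\mu>0$ there. For $s\le s_0$, this is Lemma~\ref{lem:S}. For $s_0<s<s_\xi$, it follows from $\partial\mu=\zeta(\dot\mu+\mu\Lambda)$ and $\Lambda=2\mu+1-\xi>0$. Applying \eqref{voc} to $\frac{\mathrm d}{\mathrm ds}\partial\xi=\beta\,\partial\xi+F_\mu\,\partial\mu$, we conclude that $\partial\xi(s_\xi)>0$.
\end{proof}

The second Jacobian is
\begin{equation}\label{X}
X=\dot\mu\,\partial U-\dot U\,\partial\mu=\zeta U\big[(\mu-1)\dot\mu+(U+V-n)\mu\Lambda\big].
\end{equation}

\begin{lemma}\label{lem:X}
We have $X>0$ on $(s_-,s^*)$.
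\end{lemma}

\begin{proof}
Where $\dot U\ne0$, put $M=-X/\dot U=\partial\mu-\dot\mu\,\partial U/\dot U$. By \eqref{UV}, the derivative of $\partial U/\dot U$ is $-US/\dot U^2$. Hence,
\begin{equation}\label{M}
\dot M=(2\mu+n-2U)M+\frac{U\dot\mu}{\dot U^2}\,S .
\end{equation}

First, let $m\ge3$, so that the forcing is positive on $(s_-,s^*)$. If $s_-$ is finite, then $M(s_-)=\partial\mu>0$. Otherwise, $M=\OO(r^2)$, and \eqref{voc} applies. In both cases, $M>0$, and hence $X>0$, as long as $\dot U<0$. Suppose that $\dot U$ vanishes at some $\bar s\in(s_-,s^*)$. By Lemma~\ref{lem:shape}, $\bar s>s_0$, so $X(\bar s)>0$ by \eqref{X}; moreover, $\dot U>0$ on $(\bar s,s_1)$. If $s^*<s_1$, then $\Lambda(s^*)=0$ gives $M(s^*)\le0$. If $s^*=s_1$, then $(\mu-1)\dot\mu\sim\mu^3$ and $\mu\Lambda=\OO(\mu^2)$ give $M<0$ near $s^*$. Integrating \eqref{M} backwards, we find $M<0$, and hence $X>0$, on $(\bar s,s^*)$.

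Now let $2<m<3$. Then $n\le2$ and $a_1<a<a_2$, and $X>0$ initially by the same argument. Suppose that $X$ has a first zero. We distinguish two cases according to the sign of $\dot U$ there.

If $\dot U\ge0$, then $0\le n-U-V<n-U$. Since $N\le1<\mu$, we have $(\mu+1)(\mu+N)\le2\mu\beta$. Thus, \eqref{xi} and \eqref{large} give $\Lambda<2(\mu-1)$. The bracket in \eqref{X} is then at least $(\mu-1)(\dot\mu-2(n-U)\mu)$, which is positive by \eqref{mu}. This is a contradiction.

If $\dot U<0$, then $M=0$ and $\dot M\le0$, so $S\le0$. By Lemmas~\ref{lem:S} and~\ref{lem:gamma}, $\gamma>0$. Then \eqref{S} and $U<n$ give $(\mu+1)(U+V-n)<2(\mu-1)$. Hence, $Y=(U+V-n)-(\mu-1)<0$. By \eqref{Y} and Lemma~\ref{lem:low}, $\partial\mu>\partial U>0$. Therefore, $X=\dot\mu\,\partial U-\dot U\,\partial\mu>0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The third Jacobian, divided by $\dot\mu$, is $J=\partial\xi-\dot\xi\,\partial\mu/\dot\mu$. It is the derivative of $\xi$ with respect to $a$ at fixed $\mu$. By \eqref{mu}, the derivative of $\partial\mu/\dot\mu$ is $-2\mu X/\dot\mu^2$. Hence,
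\begin{equation}\label{J}
\dot J=\beta J+\frac{2\mu}{\dot\mu^2}\,\dot\xi X .
\end{equation}
By Lemmas~\ref{lem:xi} and~\ref{lem:X}, the forcing is positive on $(s_\xi,s^*)$, except possibly at one point. If $a<a_1$, then $J(s_\xi)=\partial\xi(s_\xi)>0$. If $a>a_1$, then $J=\OO(r^4)$ by \eqref{center}, and \eqref{voc} applies with $\alpha_0=3-N\le3$. If $a=a_1$, then $N\ge2$ and $J=\OO(r^2)$, and \eqref{voc} applies again. Thus, $J>0$ on $(s_\xi,s^*)$.

The difference $\beta-2\dot\mu/\mu$ is bounded near $s^*$, also when $s^*=s_1$. By \eqref{J}, $J/\mu^2$ is therefore bounded below by a positive constant near $s^*$, and so is $\theta^3\mu J$.

In the coordinates $(y,a)$, the derivative at fixed $\mu$ is $\partial_a-(\theta_a/\theta_y)\partial_y$. Applying it to \eqref{thetaa}, we obtain
\[
\Big(\partial_a-\frac{\theta_a}{\theta_y}\,\partial_y\Big)\frac{\theta_a}{\eta}=\theta^3\mu J .
\]
Let $s\to s^*$. If $\theta_y\ne0$ at the critical point, the left-hand side tends to $\theta_{aa}/\eta$. If $\theta_y=0$, then $s^*=s_+<s_1$, and $\theta_{yy}>0$ by Lemma~\ref{lem:shape}. In that case, $\theta_a/\theta_y\to\theta_{ay}/\theta_{yy}$, and the limit is $(\theta_{aa}-\theta_{ay}^2/\theta_{yy})/\eta$. Either limit is positive. The last claim follows from \eqref{Bder}.
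\end{proof}

\subsection{The limit $a\to1$}

Put $G(y)=\int_1^yg$ and $q=\sqrt{2G(\infty)}$, so that $q^{-2}=\ell$.

\begin{proposition}\label{prop:limit}
All $a$ close to $1$ belong to $\AAA$, and $B(a)\to\infty$ as $a\to1$. If $n\ge2$, then $\mathrm e^{s_1(a)}/B(a)\to\sigma_n/q$.
\end{proposition}

\begin{proof}
Let $R=\rho(a,a_1)$, which tends to infinity as $a\to1$. Along a solution,
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dy}\frac{y'^2}{2}=g-\frac{Ny'}{r},\qquad\frac{\mathrm d}{\mathrm dy}\frac{(r^Ny')^2}{2}=r^{2N}g .
\end{equation}
In particular, $y'\le\sqrt{2G(y)}\le q$. Since $g'(1)>0$, the quotient $g/\sqrt{2G}$ has a lower bound $c>0$ on $(1,a_1]$. Hence, $U=rg/y'\ge cr$ for $r\le R$. In that range, $\mu<1$, so $\dot\mu\le2n-2U\mu$. Integration over $R/2\le r\le R$ shows that $\mu\to0$ at $r=R$, that is, $\theta\to1$ there.

Fix $L>a_1$ and a small $d>0$. The first identity in \eqref{energy} gives
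\[
\tfrac12y'^2\ge G(y)-G(1+d)-\frac{NqL}{\rho(a,1+d)}\qquad\text{for }1+d\le y\le L .
\]
As $d$ is arbitrary, $y'\to\sqrt{2G(y)}$ uniformly for $y\in[a_1,L]$, and so $\rho(a,L)=R+\OO(1)$. Put $\tau=r/R$. Integrating the second identity from $y=L$, we find
\[
2G(L)-o(1)\le(\tau^Ny')^2\le2G(L)+2\tau^{2N}\big(G(\infty)-G(L)\big)+o(1),
\]
locally uniformly in $\tau>1$. Since $L$ is arbitrary and $y'\le q$, it follows that
\begin{equation}\label{harm}
y'\to q\tau^{-N},\qquad\frac yR\to q\int_1^\tau t^{-N}\dd t,\qquad U\le\frac{r}{y^2y'}\to0,
\end{equation}
locally uniformly in $\tau>1$.

On $\LL$, we have $\theta<1$ and $\dot\theta\ge-n$, so $\theta$ stays close to $1$ while $\tau\ge1$ is close to $1$. By \eqref{theta} and \eqref{harm}, $\theta$ converges to the solution of $\dot\theta=-1-\nu\theta$ with $\theta=1$ at $\tau=1$. For $n\ge2$, that solution has a simple zero at $\tau_n$, where $\tau_2=\mathrm e$ and $\tau_n=N^{1/\nu}$ for $n\ge3$. Thus, $a\in\AAA$, $\mathrm e^{s_1}/R\to\tau_n$, and $B/R\to q/N$ by \eqref{harm}. Since $N\tau_n=\sigma_n$, the claims follow. For $n=1$, the limit is $\theta\equiv1$. Then $a\in\AAA$ by \eqref{Aall}, and $B(a)\ge y(2R)\to\infty$.
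\end{proof}

\subsection{The curve of neutral solutions}

\begin{proposition}\label{prop:B}
We have $\AAA=(1,a^*)$ for some $a^*\le\infty$, and $B\to\infty$ at both ends of this interval. The function $B$ has exactly one critical point $a_c$, and $B''(a_c)>0$.
\end{proposition}

\begin{proof}
Suppose that $a'<\hat a<a''$, with $a',a''\in\AAA$ and $\hat a\notin\AAA$. Then $n\ge8$, so $m\ge3$. By Lemma~\ref{lem:s0} and compactness, there is $L>\max\{B(a'),B(a'')\}$ such that every orbit with $a\in[a',a'']$ enters $\{\theta<\frac12\}$ before $y=L$. Let $H(a)$ be the infimum of $\theta(y,a)$ over the points of $\LL$ with $y\le L$. The function $H$ is upper semicontinuous and less than $\frac12$. It vanishes at $a'$ and $a''$, and $H(\hat a)>0$. It therefore has a positive maximum at an interior point $\bar a$, and $B(\bar a)>L$.

By Lemma~\ref{lem:shape}, the infimum $H(\bar a)$ is attained at the single point $y^*=\min\{L,y(s_+)\}$, which comes after $s_0$. For $a$ near $\bar a$, the minimizers lie near $y^*$. If $\theta_a(y^*,\bar a)\ne0$, a small change of $a$ would increase $\theta$ on a neighborhood of $y^*$, and hence increase $H$. So $(y^*,\bar a)$ is critical, and Proposition~\ref{prop:key} applies. If $\theta_y\ne0$ there, then $y^*=L$ and $H(a)=\theta(L,a)$ near $\bar a$, with $\theta_{aa}>0$. If $\theta_y=0$, then $\theta$ has a strict local minimum at $(y^*,\bar a)$. In both cases, $H(a)>H(\bar a)$ for nearby $a\ne\bar a$, a contradiction.

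Hence, $\AAA$ is an interval. By Proposition~\ref{prop:limit}, its left endpoint is $1$, and $B\to\infty$ there. If $a^*=\infty$, then $B(a)>a$ gives $B\to\infty$ at $a^*$. If $a^*<\infty$, the same holds, since a bounded sequence $B(a_j)$ with $a_j\to a^*$ would imply $a^*\in\AAA$. So $B$ has a minimum. All its critical points are nondegenerate minima, by Proposition~\ref{prop:key}, and so there is only one.
\end{proof}

\subsection{The stable branches -- Proof of (i) and (ii)}

Define $\eps_c=1/B(a_c)$. By \eqref{curve}, for fixed $\eps$,
\begin{equation}\label{lama}
\frac{\mathrm d}{\mathrm da}\ln\lambda=-2\zeta\big|_{y=b},
\end{equation}
and $\zeta=\eta\theta$ near a neutral solution. If $\eps\ge\eps_c$, then $b<B(a)$, except when $\eps=\eps_c$ and $a=a_c$. Hence, $\lambda$ decreases strictly in $a$. At the exceptional point, $\theta=\theta_a=0<\theta_{aa}$, so that $\lambda_a=\lambda_{aa}=0>\lambda_{aaa}$. With \eqref{stab} and $\|u\|_\infty=1-\eps a$, this proves (i).

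Let $\eps<\eps_c$. The equation $B(a)=b$ has exactly two roots, $a_-<a_c<a_+<b$, and $B'(a_\pm)\ne0$. By \eqref{stab}, the solutions are stable for $a\notin[a_-,a_+]$ and unstable for $a\in(a_-,a_+)$. By \eqref{Bder} and \eqref{lama}, $\lambda_a=0\ne\lambda_{aa}$ at $a_\pm$. Put $\lambda_*=\lambda(a_-)$ and $\lambda^*=\lambda(a_+)$. Then $\lambda$ maps $(a_+,b)$ bijectively onto $(0,\lambda^*)$, and $(1,a_-)$ bijectively onto $(\lambda_*,\infty)$. At a stable solution, the linearization obeys the maximum principle. Differentiating \eqref{bvp} in $\lambda$ therefore gives $u_\lambda<0$ in $\Omega$.

It remains to locate the middle branch. The constants $-1+\eps$ and $0$ are a subsolution and a supersolution of \eqref{bvp}. Monotone iteration \cite{Sa72} yields a smallest and a largest solution between them. Neither is unstable. Indeed, if the largest were unstable, adding a small positive multiple of its principal eigenfunction would give a nonpositive subsolution, and hence a larger solution. The argument for the smallest is symmetric.

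If an unstable solution exists at some $\lambda$, the two extremal solutions at that $\lambda$ thus have $a\le a_-$ and $a\ge a_+$, respectively. This means $\lambda_*\le\lambda\le\lambda^*$. As $\lambda$ is not constant on $(a_-,a_+)$, we get $\lambda_*<\lambda^*$. By continuity, the middle branch covers $(\lambda_*,\lambda^*)$. This proves (ii).

\subsection{The middle branch -- Proof of (iii)}

Suppose that, for some $a$, the function $z$ has $k$ zeros in $\{y<b\}$. The Pr\"ufer angle of $z$ at $y=b$ is continuous in $a$. It exceeds $k\pi$ at that value of $a$, and it lies in $(0,\pi)$ on both stable branches. By \eqref{lama}, the curve has at least $2k$ turning points.

Let $b_2\le\infty$ be the infimum over $a$ of the value of $y$ at the second zero of $z$, and put $\eps_2=1/b_2$. If $b_2$ is finite, it is attained, because the sublevel sets of $B$ are compact and the zeros of $z$ are simple. Hence, $\eps_2<\eps_c$. For $\eps<\eps_2$, there are at least four turning points. For $\eps_2\le\eps<\eps_c$, we have $z\le0$ at $y=b$ for all $a\in(a_-,a_+)$. The analytic function $\lambda$ is then strictly increasing on that interval, and the curve is $S$-shaped.

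For $2\le n\le7$, fix any $a>1$. Lemma~\ref{lem:far} gives $k=(\frac{3\omega}{2\pi}+o(1))\ln b$. This yields $\eps_2>0$ and the stated lower bound.

For $n=1$, the function $y'$ solves the same linear equation as $z$ and is positive for $r>0$. By Sturm separation, $z$ has no second zero, so $\eps_2=0$.

Finally, let $n\ge20$ and $a\in\AAA$. Put $p=P/y$ and $K=\mu+N-\mu p$. Then
\[
\dot p=p(U-\nu-p),\qquad\dot K=(\mu+1-U-p)K+U(N-\mu),
\]
and $K\to n$ as $s\to-\infty$. Let $s'\in(s_0,s_1)$ be the first time at which $\mu=N$. Then $K(s')>0$, that is, $p(s')<2$. For all $s\ge s'$, we have $V>0$, hence $U<n$, and hence $p<2$. Since $-yg'/g<2$, it follows that $V<4$, and
\[
UV<4n\le\tfrac14(n-2)^2\qquad\text{for }s\ge s' .
\]
By \eqref{hardy}, $z$ has only one zero in $(s',\infty)$. So $\eps_2=0$, and (iii) is proved.

\subsection{The fold points -- Proof of (iv)}

By Proposition~\ref{prop:B}, the roots $a_\pm$ are analytic in $\eps$ and tend to $a_c$ as $\eps\to\eps_c$. Hence, $\lambda_*$ and $\lambda^*$ are analytic and have a common limit. Along either fold, $\rho_a=0$, so \eqref{curve} gives
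\[
\frac{\mathrm d\ln\lambda}{\mathrm d\ln\eps}=3-\frac{2y}{P}\Big|_{s=s_1}.
\]
The function $\psi=y-\frac32P$ satisfies $\Delta\psi-g'(y)\psi=-(m-2)y^{-m}<0$. Multiplying by $z$ and integrating up to $s_1$, we obtain $-\psi\dot z<0$ at $s_1$. Thus, $\psi(s_1)<0$, and the derivative above is positive.

As $\eps\to0$, we have $a_-\to1$. Since $\lambda_*=\eps\,(\mathrm e^{s_1}/B)^2$ at $a=a_-$, Proposition~\ref{prop:limit} proves \eqref{expn}.

For $n=1$, the $S$-shape gives $\lambda_*=\eps^3\min_{1<a\le a_c}\rho(a,b)^2$, where
\[
\rho(a,b)=\int_a^b\frac{\mathrm dy}{\sqrt{2G(y)-2E}},\qquad E=G(a).
\]
We split the integral at $y=2a_c$. On the first part, we substitute $t=\sqrt{2G(y)}$, for which $\mathrm dy/\mathrm dt=(m-2)^{-1/2}+\OO(t)$. That part equals $-\kappa\ln E+\OO(1)$, with $\kappa=1/(2\sqrt{m-2})$. On the second part, we use $2G(y)=q^2-2/y+\OO(y^{1-m})$. Altogether,
\[
\rho(a,b)=\frac{b}{(q^2-2E)^{1/2}}+\frac{\ln b}{(q^2-2E)^{3/2}}-\kappa\ln E+\OO(1),
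\]
uniformly for $1<a\le a_c$ and $b\ge2a_c$. Since $(q^2-2E)^{-1/2}\ge q^{-1}+q^{-3}E$, and since $q^{-3}bE-\kappa\ln(bE)$ is bounded below,
\[
\rho(a,b)\ge b/q+(q^{-3}+\kappa)\ln b-\OO(1).
\]
The choice $E=1/b$ attains this bound up to $\OO(1)$. Squaring, and using $q^{-2}=\ell$, we obtain \eqref{exp1}. This completes the proof of Theorem~\ref{thm}.\qed

\begin{remark}\label{rem:coef}
The term $\kappa\ln b$ comes from the passage near the saddle $y=1$. In \cite[Section~4.2]{IPS19}, the distance of the orbit from that saddle is expanded linearly in the deviation of the boundary slope. That deviation is proportional to $E$, whereas $a-1\sim\sqrt{2E/(m-2)}$. The square root accounts for the factor $\frac12$ noted after Theorem~\ref{thm}.
\end{remark}

\begin{remark}\label{rem:L2}
Let $n=1$ and $\eps=0$, and consider the solution with $1+u(0)=\alpha$. With $W(v)=(1-\alpha/v)^{-1/2}$, the first integral gives
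\begin{align*}
\sqrt{2\lambda}&=\sqrt\alpha\int_\alpha^1W\dd v=\sqrt{\alpha(1-\alpha)}+\alpha^{3/2}\operatorname{arcosh}\alpha^{-1/2},\\
\|u\|_2^2&=\frac{2\int_\alpha^1(1-v)^2W\dd v}{\int_\alpha^1W\dd v}
=\frac{\frac23+\alpha\ln\frac1\alpha+\OO(\alpha)}{1+\frac\alpha2\ln\frac1\alpha+\OO(\alpha)}
=\frac23+\frac23\,\alpha\ln\frac1\alpha+\OO(\alpha).
\end{align*}
We can therefore fix two small values of $\alpha$ at which $\mathrm d\lambda/\mathrm d\alpha>0$, such that both $\lambda$ and $\|u\|_2^2$ are larger at one than at the other. These strict inequalities persist for small $\eps>0$, and $\mathrm d\lambda/\mathrm d\alpha>0$ places both solutions on the middle branch. So $\|u\|_2^2$ is not decreasing in $\lambda$ along that branch, contrary to part (ii) of the main theorem of \cite{IPS19}. The assertion does hold for $\|u\|_\infty$, by Theorem~\ref{thm}.
\end{remark}

\section{Discussion and Outlook}\label{sec:disc}

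For every exponent of the original model and in a ball of any dimension, bistability is created at a single cusp and persists for all smaller $\eps$. No third stable state ever appears. In the disk, the additional turning points that arise as $\eps\to0$ all lie on the unstable branch, so they leave a single hysteresis loop. The limit \eqref{harm} is the radial solution of the interior Bernoulli problem \cite{FR97}, and $\sigma_n$ is the least gradient on the free boundary for which that problem is solvable in the unit ball.

Three questions about balls are not settled here. For $2\le n\le7$ and $\eps<\eps_2$, we have only a lower bound on the number of turning points. An exact count would follow if each higher zero of $z$ also defined a curve with a single critical point. For $8\le n\le19$, Equation~\eqref{hardy} does not oscillate at infinity, and we expect $\eps_2=0$, but the bound $UV<4n$ is too weak to prove it. Finally, for $n\ge3$ and non-integer $m\in(2,3)$, the function $\gamma$ is not monotone on $(a_1,\infty)$, and our proofs of Lemmas~\ref{lem:shape} and~\ref{lem:X} do not apply.

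\end{document}
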